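\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\runin}[1]{\medskip\noindent\textsc{#1}}

\title{A short proof of the limit theorem for partial match queries in random quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_n(s)$ be the cost of the partial match query at $s\in[0,1]$ in a quadtree built on $n$ independent uniform points of the unit square. Broutin, Neininger and Sulzbach proved that $n^{-\beta}C_n$, where $\beta=(\sqrt{17}-3)/2$, converges in distribution to a continuous process. We give a short and self-contained proof. The mean is estimated uniformly in $s$ by an induction on $n$, and the fluctuations are bounded by symmetrization, using that $C_n$ has at most $n$ jumps. The resulting inequality yields at once the existence of the limit, its continuity and the convergence. It also shows that the convergence is almost surely uniform, which answers a question of Curien.
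\end{abstract}

\section{Introduction}\label{sec:intro}

A database of multidimensional records is often searched with only some of the fields specified. In a search tree, such a \emph{partial match} query has to follow many branches, and its cost is typically a power of the number of records. This paper is about the fluctuations of that cost in the two-dimensional quadtree of Finkel and Bentley \cite{FB}.

\runin{Quadtrees and the cost of a query.}
Let $X_1,X_2,\dots$ be independent and uniform in $[0,1]^2$. They define partitions $\cQ_0,\cQ_1,\dots$ of the square into rectangles, called \emph{cells}. The only cell of $\cQ_0$ is the square. To obtain $\cQ_i$, take the cell $Q(i)\in\cQ_{i-1}$ that contains $X_i$ and cut it in four along the horizontal and vertical lines through $X_i$. Thus $\cQ_m$ has $3m+1$ cells. We write $|Q|$ for the area of a cell $Q$ and $J_Q$ for its projection on the first axis, taken of the form $[a,b)$, or $[a,1]$ if $b=1$. The search for the points with first coordinate $s$ visits the node storing $X_i$ exactly when $s\in J_{Q(i)}$. Its cost in the tree on $n$ points is therefore
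\[
C_n(s)=\sum_{i=1}^n \one_{\{s\in J_{Q(i)}\}},\qquad s\in[0,1].
\]
Note that $C_0=0$, that $0\le C_{n+1}-C_n\le 1$, and that $C_n$ is a right-continuous step function with at most $n$ jumps.

\runin{Earlier analyses.}
Following the work of Flajolet and Puech \cite{FP} on $k$-d trees, Flajolet, Gonnet, Puech and Robson \cite{FGPR} found the mean cost of a uniformly random query (see also \cite{CH}):
\begin{equation}\label{eq:uniform}
\int_0^1\E[C_n(s)]\,ds=\kappa n^\beta+O(1),\qquad
\beta=\frac{\sqrt{17}-3}{2},\qquad
\kappa=\frac{\Gamma(2\beta+2)}{2\Gamma(\beta+1)^3}.
\end{equation}
The exponent satisfies $(\beta+1)(\beta+2)=4$ and $1/2<\beta<1$. For a fixed query, Curien and Joseph \cite{CJ} showed that $n^{-\beta}\E[C_n(s)]\to K_1h(s)$, where
\begin{equation}\label{eq:h}
h(s)=\bigl(s(1-s)\bigr)^{\beta/2},\qquad
K_1=\frac{\kappa}{\int_0^1h}=\frac{\Gamma(2\beta+2)\Gamma(\beta+2)}{2\Gamma(\beta+1)^3\Gamma(\beta/2+1)^2}.
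\end{equation}

Broutin, Neininger and Sulzbach \cite{BNS} then proved that the whole process $C_n/(K_1n^\beta)$ converges in distribution to a random continuous function. Their proof has three parts.
\begin{itemize}
\item The limit is constructed beforehand. This requires tail bounds for the widths of the cells, the spacings of the cuts and the fill-up level of the tree.
\item The result of \cite{CJ} is made uniform and quantitative. This uses Poissonization, a coupling of Markov chains and a separate argument near $s=0$ and $s=1$.
\item Convergence is deduced from the functional contraction method of Neininger and Sulzbach \cite{NS}, which is based on Zolotarev metrics.
\end{itemize}
Curien \cite{Cu} later obtained almost sure convergence for each fixed $s$ and uniform convergence in probability, and he asked whether uniform convergence holds almost surely. Broutin and Sulzbach \cite{BS} extended the analysis to range queries. Both papers take results of \cite{BNS} as input, and we know of no other proof of the limit theorem.

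The proof below needs none of these three parts. It uses the inequalities of Hoeffding and Khintchine and the classical estimate \eqref{eq:uniform}, which we derive again in Appendix~\ref{app:uniform}.

\section{Main results and implications}\label{sec:results}

Write $\|f\|=\sup_{s\in[0,1]}|f(s)|$. For a random function or a real random variable $F$, write $\|F\|_p=\E[\|F\|^p]^{1/p}$. Put
\[
Y_n=\frac{C_n}{K_1n^\beta},\qquad n\ge1.
\]
The last assertion of the following theorem is Theorem~1 of \cite{BNS}.

\begin{thm}\label{thm:main}
There is a random continuous function $Z$ on $[0,1]$ such that $\|Y_n-Z\|\to0$ almost surely. For every $p\ge2$, there is $\varepsilon>0$ such that $\|Y_n-Z\|_p=O(n^{-\varepsilon})$. In particular, $Y_n\to Z$ in distribution in the space $\mathcal D[0,1]$ of c\`adl\`ag functions with the Skorokhod topology.
\end{thm}

The almost sure statement answers Curien's question. (He works in continuous time, and the transfer only requires the strong law for the Poisson process.)

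We also recover the description of the limit given in \cite[Proposition~2]{BNS}. For a cell $Q$ such that $J_Q$ has endpoints $a<b$, let
\[
T_Qf(s)=f\Bigl(\frac{s-a}{b-a}\Bigr)\quad\text{if } s\in J_Q,\qquad T_Qf(s)=0\quad\text{otherwise}.
\]

\begin{prop}\label{prop:char}
We have $\E[Z(s)]=h(s)$ for all $s$. The law of $Z$ is the only law of a continuous process $W$ with $\|W\|_2<\infty$ and $\E[\int_0^1W]=\int_0^1h$ that satisfies
\begin{equation}\label{eq:fix}
W\stackrel{d}{=}\sum_{Q\in\cQ_1}|Q|^\beta\,T_QW^Q,
\end{equation}
where the four processes $W^Q$ are independent copies of $W$, independent of $X_1$.
\end{prop}

Since the convergence in Theorem~\ref{thm:main} is uniform, it immediately gives the behavior of the worst query and of a random query, first obtained in distribution in \cite{BNS}.

\begin{cor}
Let $\xi$ be uniform on $[0,1]$ and independent of the points. Then $\sup_sY_n(s)\to\sup_sZ(s)$ and $Y_n(\xi)\to Z(\xi)$, almost surely and in $L^p$ for every $p<\infty$.
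\end{cor}

\runin{Plan of the paper.}
Section~\ref{sec:method} states three ingredients, indicates where the ideas come from, and proves Theorem~\ref{thm:main}. The ingredients are a maximal inequality (Section~\ref{sec:max}), a uniform estimate of the mean (Section~\ref{sec:mean}) and a bound on the areas of the cells (Appendix~\ref{app:cells}). None of their proofs uses Theorem~\ref{thm:main}. Proposition~\ref{prop:char} is proved in Section~\ref{sec:limit}. We do not discuss the extension to $2$-d trees given in \cite{BNS}.

\section{Conditioning on the first points}\label{sec:method}

\subsection{Overview of the method}

Fix $m\ge1$ and $n\ge0$, and number the cells of $\cQ_m$ according to some fixed rule. For $Q\in\cQ_m$, let $N_Q$ be the number of points among $X_{m+1},\dots,X_{m+n}$ that lie in $Q$. The points $X_i$, $i>m$, that fall in $Q$ build a quadtree there. Let $(C^Q_j)_{j\ge0}$ be its sequence of cost functions, once $Q$ has been mapped affinely onto the unit square. Then
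\begin{equation}\label{eq:branch}
C_{m+n}=C_m+\sum_{Q\in\cQ_m}T_QC^Q_{N_Q}.
\end{equation}
The sequences $(C^Q_j)_{j\ge0}$ are independent copies of $(C_j)_{j\ge0}$, and they are independent of the $\sigma$-algebra $\cF$ generated by $X_1,\dots,X_m$ and the $N_Q$. Given $X_1,\dots,X_m$, the variable $N_Q$ is $\Bin(n,|Q|)$.

If we replace $C^Q_{N_Q}$ in \eqref{eq:branch} by $K_1(n|Q|)^\beta h$, we are led to compare $Y_n$ with
\[
Z_m=\sum_{Q\in\cQ_m}|Q|^\beta\,T_Qh .
\]
This function is continuous, because $h(0)=h(1)=0$. We will show that $Y_n$ is uniformly close to $Z_m$ whenever $n$ is a large power of $m$. As one $Y_n$ is then close to several of the $Z_m$, these form a Cauchy sequence along powers of two, and no separate construction of $Z$ is needed.

Set $\mu_n(s)=\E[C_n(s)]$ and $\theta=\beta-1/2=0.0615\ldots$. The three ingredients are as follows.

\begin{lem}[Maximal inequality]\label{lem:max}
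Let $F_1,\dots,F_d$ be independent, bounded, random right-continuous step functions on $[0,1]$, which almost surely have at most $\ell$ jumps altogether. Then, for $p\ge2$,
\[
\Bigl\|\sum_{i=1}^d(F_i-\E[F_i])\Bigr\|_p\le 2e\sqrt{p+\log(2\ell+1)}\,\Bigl(\sum_{i=1}^d\|F_i\|_p^2\Bigr)^{1/2}.
\]
\end{lem}

\begin{prop}[The mean]\label{prop:mean}
The functions $e_n=\mu_n-K_1n^\beta h$ satisfy $\|e_n\|\le A\sqrt n$ for some constant $A$ and all $n\ge0$.
\end{prop}

\begin{lem}[Areas of the cells]\label{lem:cells}
For $1\le m\le n$,
\[
\E\Bigl[\sum_{Q\in\cQ_m}|Q|^{2\beta}\Bigr]\le\E\Bigl[\sum_{Q\in\cQ_m}(N_Q/n)^{2\beta}\Bigr]\le(3/m)^{2\theta}.
\]
\end{lem}

Throughout, $c$ denotes a constant that depends only on $p$ and may change from line to line. If $B$ is $\Bin(n,x)$, Hoeffding's bound $\Prob(|B-nx|\ge t)\le2e^{-2t^2/n}$ from \cite{Ho} gives $\|B-nx\|_p\le c\sqrt n$. Since $|u^\beta-v^\beta|\le|u-v|^\beta$ for $u,v\ge0$, it follows that, uniformly in $x$,
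\begin{equation}\label{eq:bin}
\|B^\beta-(nx)^\beta\|_p\le\|B-nx\|_p^\beta\le c\sqrt n.
\end{equation}

\runin{Origin of the ideas.}
The functions $Z_m$ are the discrete-time version of a martingale of Curien \cite{Cu}, itself a variant of the one in \cite{BNS}. Curien also conditions on an early partition, following Bertoin and Gnedin \cite{BG}, and interpolates by monotonicity. He does so for one $s$ at a time, with the mean and variance bounds of \cite{BNS} as input. Lemma~\ref{lem:max} is a version of Nemirovski's inequality (see \cite{DGVW}), proved by the symmetrization and counting argument that goes back to Vapnik and Chervonenkis \cite{VC}. The lower bound on a density used in Section~\ref{sec:mean} is the one on which Curien and Joseph \cite{CJ} base their coupling. Our contribution consists of two observations. That lower bound already gives a contraction in the supremum norm after one step, and Lemma~\ref{lem:max} gives an estimate strong enough to supply its own a priori bound.

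\subsection{The functional limit theorem: Proof of Theorem~\ref{thm:main}}

Fix $p\ge2$, and put
\[
\delta=2\theta/p,\qquad L_n=\sqrt{\log(n+1)},\qquad w_n=\max_{1\le j\le n}\|Y_j\|_p .
\]
Each $w_n$ is finite, since $C_j\le j$.

\begin{prop}\label{prop:key}
There is a constant $c_1$, depending only on $p$, such that for all $1\le m\le n$,
\begin{equation}\label{eq:key}
\|Y_n-Z_m\|_p\le c_1\,m\,n^{-\theta}+c_1\,w_nL_n\,m^{-\delta}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:branch}, with all sums taken over $Q\in\cQ_m$,
\begin{align*}
C_n-K_1n^\beta Z_m={}&(C_n-C_{m+n}+C_m)+\sum T_Qe_{N_Q}+K_1\sum\bigl(N_Q^\beta-(n|Q|)^\beta\bigr)T_Qh\\
&+\sum T_Q\bigl(C^Q_{N_Q}-\mu_{N_Q}\bigr).
\end{align*}
The first term is at most $m$ in absolute value, since $C_m$ and $C_{m+n}-C_n$ take their values in $[0,m]$. The next two are sums of $3m+1$ functions. Each of these has $\|\cdot\|_p$ at most $c\sqrt n$, by Proposition~\ref{prop:mean} and by \eqref{eq:bin} respectively. So the first line contributes at most $cm\sqrt n$.

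Call the last sum $D$. Given $\cF$, the step functions $T_QC^Q_{N_Q}$ are independent, with means $T_Q\mu_{N_Q}$. Such a function vanishes if $N_Q=0$, and otherwise it has at most $N_Q+2\le3N_Q$ jumps. We may thus apply Lemma~\ref{lem:max} conditionally, with $\ell=3n$. Since $\|C_j\|_p\le K_1w_nj^\beta$ for $0\le j\le n$, we get
\[
\E\bigl[\|D\|^p\bigm|\cF\bigr]^{1/p}\le c\,L_nw_nn^\beta S^{1/2},\qquad\text{where } S=\sum(N_Q/n)^{2\beta}.
\]
Now $S\le1$, because $2\beta>1$ and $\sum N_Q=n$. Hence $\E[S^{p/2}]\le\E[S]\le(3/m)^{2\theta}$ by Lemma~\ref{lem:cells}, and $\|D\|_p\le c\,L_nw_nn^\beta m^{-\delta}$. Dividing by $K_1n^\beta$ gives \eqref{eq:key}.
\end{proof}

The theorem follows by applying \eqref{eq:key} twice, first with $m$ a power of $\log n$ and then with $m$ a power of $n$.

\runin{An a priori bound.}
Let $m,n\ge1$. For $m\le j\le n$, bound $\|Y_j\|_p$ by \eqref{eq:key} and $\|Z_m\|\le3m+1$. For $j<m$, use $\|Y_j\|\le m/K_1$. This gives
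\[
w_n\le cm+c_1w_nL_nm^{-\delta}.
\]
With $m=\lceil(2c_1L_n)^{1/\delta}\rceil$, the last term is at most $w_n/2$. Therefore
\begin{equation}\label{eq:apriori}
w_n=O(L_n^{1/\delta}).
\end{equation}

\runin{The limit and convergence in $L^p$.}
Take $m=2^k$ in \eqref{eq:key}, with $k\ge1$. By \eqref{eq:apriori}, and because $20\theta-1>\theta\ge\delta$,
\begin{equation}\label{eq:block}
\|Y_n-Z_{2^k}\|_p\le c\,2^{-(20\theta-1)k}+c\,k^{(1+1/\delta)/2}\,2^{-\delta k}\le c\,2^{-\delta k/2}
\qquad\text{for } 2^{20k}\le n\le2^{20(k+1)}.
\end{equation}
The integer $n=2^{20(k+1)}$ lies in the ranges of both $k$ and $k+1$, so
\[
\|Z_{2^{k+1}}-Z_{2^k}\|_p\le c\,2^{-\delta k/2}.
\]
These bounds are summable. Hence, almost surely, the continuous functions $Z_{2^k}$ converge uniformly to a continuous function $Z$, which does not depend on $p$. Moreover $\|Z_{2^k}-Z\|_p\le c\,2^{-\delta k/2}$. Together with \eqref{eq:block}, this yields $\|Y_n-Z\|_p=O(n^{-\delta/40})$.

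The Skorokhod distance is at most the uniform distance, so convergence in distribution in $\mathcal D[0,1]$ follows.

\runin{Almost sure convergence.}
Let $n_j=j^a$ for an integer $a>40/\delta$. Then $\sum_j\|Y_{n_j}-Z\|_p<\infty$, so $\|Y_{n_j}-Z\|\to0$ almost surely. Since $C_n$ is nondecreasing in $n$,
\[
(n_j/n_{j+1})^\beta\,Y_{n_j}\le Y_n\le(n_{j+1}/n_j)^\beta\,Y_{n_{j+1}}\qquad\text{for } n_j\le n\le n_{j+1}.
\]
As $n_{j+1}/n_j\to1$, we conclude that $\|Y_n-Z\|\to0$ almost surely. \qed

\section{Sums of random step functions: Proof of Lemma~\ref{lem:max}}\label{sec:max}

Let $\epsilon_1,\dots,\epsilon_d$ be independent uniform signs. Khintchine's inequality (see \cite{Ha}) states that $\|\sum_i\epsilon_ia_i\|_r\le\sqrt r\,(\sum_ia_i^2)^{1/2}$ for $r\ge2$ and real numbers $a_i$.

Let $(F_i')$ be an independent copy of $(F_i)$, both being independent of the signs, and put $G_i=F_i-F_i'$. The $G_i$ are independent and symmetric. So, by Jensen's inequality,
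\[
\Bigl\|\sum_i(F_i-\E[F_i])\Bigr\|_p\le\Bigl\|\sum_iG_i\Bigr\|_p=\Bigl\|\sum_i\epsilon_iG_i\Bigr\|_p .
\]
Condition on the $G_i$, and write $\E_\epsilon$ for the expectation over the signs. The $G_i$ have at most $2\ell$ jumps altogether. Hence there is a set $\Sigma\subset[0,1]$ of at most $2\ell+1$ points on which the vector $(G_i(s))_{i\le d}$ takes all its values. With $r=p+\log(2\ell+1)$, we have $r\ge p$ and $(2\ell+1)^{1/r}\le e$, so that
\[
\E_\epsilon\Bigl[\Bigl\|\sum_i\epsilon_iG_i\Bigr\|^p\Bigr]^{1/p}
\le\Bigl(\sum_{s\in\Sigma}\E_\epsilon\Bigl[\Bigl|\sum_i\epsilon_iG_i(s)\Bigr|^r\Bigr]\Bigr)^{1/r}
\le e\sqrt r\,\Bigl(\sum_i\|G_i\|^2\Bigr)^{1/2}.
\]
It remains to take $L^p$ norms, and to use the triangle inequality in $L^{p/2}$ together with $\|G_i\|_p\le2\|F_i\|_p$. \qed

\section{A uniform estimate of the mean: Proof of Proposition~\ref{prop:mean}}\label{sec:mean}

Fix $s\in[0,1]$ and write $X_1=(U,V)$. Two cells of $\cQ_1$ lie above $s$. Let $M$ be the area of the lower one and $R$ the relative position of $s$ in it:
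\[
(M,R)=\Bigl(UV,\frac sU\Bigr)\quad\text{if } s<U,\qquad
(M,R)=\Bigl((1-U)V,\frac{s-U}{1-U}\Bigr)\quad\text{if } s\ge U.
\]
The corresponding pair for the upper cell has the same law. So \eqref{eq:branch} with $m=1$ gives, for $n\ge1$,
\begin{equation}\label{eq:mu}
\mu_n(s)=1+2\E[\mu_I(R)],
\end{equation}
where $I$ is $\Bin(n-1,M)$ given $(M,R)$. As observed in \cite{CJ,BNS}, the function $h$ solves the limiting equation:
\begin{align}
2\E[M^\beta h(R)]
&=\frac2{\beta+1}\Bigl(\int_s^1\bigl(s(u-s)\bigr)^{\beta/2}du+\int_0^s\bigl((1-s)(s-u)\bigr)^{\beta/2}du\Bigr)\notag\\
&=\frac{4}{(\beta+1)(\beta+2)}\bigl((1-s)h(s)+sh(s)\bigr)=h(s).\label{eq:eigen}
\end{align}

The next lemma splits off from the law of $(M,R)$ a part under which $R$ is uniform and independent of $M$. That part will be handled by \eqref{eq:uniform}, and the rest is a contraction.

\begin{lem}\label{lem:split}
Let $\sigma=\min(s,1-s)$. The law of $(M,R)$ is the sum of the Lebesgue measure on $(0,\sigma)\times(0,1)$ and of a nonnegative measure $\nu_s$ such that
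\[
2\int\sqrt x\;\nu_s(dx,dy)\le\frac{24}{25}.
\]
\end{lem}

\begin{proof}
For $0<s<1$, a change of variables shows that $(M,R)$ has the density
\begin{equation}\label{eq:density}
\frac1y\,\one_{\{y>s,\ x<s/y\}}+\frac1{1-y}\,\one_{\{y<s,\ x<(1-s)/(1-y)\}},\qquad(x,y)\in(0,1)^2.
\end{equation}
This is at least $1$ almost everywhere on $\{x<\sigma\}$, so $\nu_s\ge0$. For $s\in\{0,1\}$, nothing is subtracted. In all cases,
\[
\E[\sqrt M]=\frac23\Bigl(\int_s^1\sqrt u\,du+\int_0^s\sqrt{1-u}\,du\Bigr)=\frac49\bigl(2-\sigma^{3/2}-(1-\sigma)^{3/2}\bigr).
\]
Subtract $\int_0^\sigma\sqrt x\,dx=\frac23\sigma^{3/2}$ and use $(1-\sigma)^{3/2}\ge1-\frac32\sigma$ to get
\[
2\int\sqrt x\;\nu_s(dx,dy)\le\frac89\Bigl(1+\frac32\sigma-\frac52\sigma^{3/2}\Bigr).
\]
The right-hand side is largest at $\sigma=4/25$, where it equals $\frac89\cdot\frac{27}{25}=\frac{24}{25}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
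Subtracting $K_1n^\beta$ times \eqref{eq:eigen} from \eqref{eq:mu} gives
\[
e_n(s)=2\E[e_I(R)]+1+2K_1\E\bigl[(I^\beta-(nM)^\beta)h(R)\bigr].
\]
The last two terms are $O(\sqrt n)$ uniformly in $s$, by \eqref{eq:bin} and $(nM)^\beta-((n-1)M)^\beta\le1$. Let $I_x$ be $\Bin(n-1,x)$. By Lemma~\ref{lem:split},
\[
\E[e_I(R)]=\int_0^\sigma\E\Bigl[\int_0^1e_{I_x}(y)\,dy\Bigr]dx+\int\E[e_{I_x}(y)]\,\nu_s(dx,dy).
\]
By \eqref{eq:uniform} and \eqref{eq:h}, the integrals $\int_0^1e_j$ are bounded uniformly in $j$. So there is a constant $c_0$ such that, for all $n\ge1$ and $s\in[0,1]$,
\[
|e_n(s)|\le c_0\sqrt n+2\int\E\bigl[\|e_{I_x}\|\bigr]\,\nu_s(dx,dy).
\]
Take $A=25c_0$ and argue by induction, starting from $e_0=0$. If $\|e_j\|\le A\sqrt j$ for all $j<n$, then $\E[\|e_{I_x}\|]\le A\sqrt{nx}$ by Jensen's inequality. Therefore
\[
\|e_n\|\le\Bigl(c_0+\frac{24}{25}A\Bigr)\sqrt n=A\sqrt n.\qedhere
\]
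\end{proof}

\section{The limit process: Proof of Proposition~\ref{prop:char}}\label{sec:limit}

Theorem~\ref{thm:main} and Proposition~\ref{prop:mean} give $\|Z\|_2<\infty$ and $\E[Z]=h$. Take $m=1$ in \eqref{eq:branch}, divide by $K_1n^\beta$ and let $n\to\infty$. Since $N_Q/n\to|Q|>0$ almost surely, Theorem~\ref{thm:main} applied in each of the four cells shows that $Z$ satisfies \eqref{eq:fix}.

Now let $W$ be any solution as in the statement, and put $g=\E[W]-h$. This function is continuous and has integral zero. By \eqref{eq:fix}, \eqref{eq:eigen} and Lemma~\ref{lem:split},
\[
g(s)=2\E[M^\beta g(R)]=2\int x^\beta g(y)\,\nu_s(dx,dy).
\]
As $x^\beta\le\sqrt x$ on $[0,1]$, we get $\|g\|\le\frac{24}{25}\|g\|$. Hence $\E[W]=h$.

Let $W_m=\sum_{Q\in\cQ_m}|Q|^\beta T_QW^Q$, where the $W^Q$ are independent copies of $W$, independent of the points. Given $X_1,\dots,X_m$ and the cell containing $X_{m+1}$, the point $X_{m+1}$ is uniform in that cell. Applying \eqref{eq:fix} there shows that $W_{m+1}$ has the law of $W_m$, so every $W_m$ has the law of $W$. Given the points, $W_m(s)$ is a sum of independent terms and has mean $Z_m(s)$. Thus, by Lemma~\ref{lem:cells},
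\[
\E\bigl[(W_m(s)-Z_m(s))^2\bigr]\le\|W\|_2^2\;\E\Bigl[\sum_{Q\in\cQ_m}|Q|^{2\beta}\Bigr]\longrightarrow0 .
\]
Since $Z_{2^k}\to Z$, the continuous processes $W$ and $Z$ have the same finite-dimensional distributions, and hence the same law. \qed

\appendix

\section{About the areas of the cells: Proof of Lemma~\ref{lem:cells}}\label{app:cells}

Let $b_m=\E[\sum_{Q\in\cQ_m}|Q|^2]$. The point $X_{m+1}$ falls in $Q$ with probability $|Q|$, and the squared areas of the four new cells then have expected sum $\frac49|Q|^2$. Since $\sum|Q|=1$, two applications of the Cauchy--Schwarz inequality give
\[
b_m-b_{m+1}=\frac59\,\E\Bigl[\sum|Q|^3\Bigr]\ge\frac59\,\E\Bigl[\Bigl(\sum|Q|^2\Bigr)^2\Bigr]\ge\frac59\,b_m^2\ge\frac59\,b_mb_{m+1}.
\]
Hence $1/b_{m+1}\ge1/b_m+5/9$, and $b_m\le2/m$.

The weights $x_Q=N_Q/n$ add up to $1$, and $\E[\sum x_Q^2]\le1/n+b_m\le3/m$. As $2\beta=1+2\theta$ and $t\mapsto t^{2\theta}$ is concave,
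\[
\E\Bigl[\sum x_Q^{2\beta}\Bigr]=\E\Bigl[\sum x_Q\cdot x_Q^{2\theta}\Bigr]\le\Bigl(\E\Bigl[\sum x_Q^2\Bigr]\Bigr)^{2\theta}\le(3/m)^{2\theta}.
\]
This is the second inequality of the lemma. The first is Jensen's inequality, since $x_Q$ has mean $|Q|$ given $X_1,\dots,X_m$ and $2\beta>1$. \qed

\section{Complement: the mean cost of a uniform query}\label{app:uniform}

For completeness we prove \eqref{eq:uniform}, by the generating function method of \cite{FGPR}. The integral of \eqref{eq:density} over $s\in(0,1)$ is $2(1-x)$. So, when $s$ is chosen uniformly, $R$ is uniform and independent of $I$, and for $0\le j<n$,
\[
\Prob(I=j)=\int_0^1\binom{n-1}{j}x^j(1-x)^{n-1-j}\,2(1-x)\,dx=\frac{2(n-j)}{n(n+1)}.
\]
By \eqref{eq:mu}, the numbers $a_n=1+\int_0^1\mu_n$ therefore satisfy $a_0=1$ and
\[
n(n+1)a_n=4\sum_{j<n}(n-j)a_j .
\]
In terms of $G(z)=\sum_na_nz^n$, this reads $zG''+2G'=4G/(1-z)^2$. Write $G=(1-z)^{-\beta-1}F$ with $F=\sum_jf_jz^j$. Using $(\beta+1)(\beta+2)=4$, the equation becomes
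\[
z(1-z)F''+(2+2\beta z)F'-\beta(\beta+1)F=0.
\]
Thus $f_0=1$ and $(j+1)(j+2)f_{j+1}=(j-\beta)(j-\beta-1)f_j$. It follows that $f_j=O(j^{-2\beta-4})$ and that $F$ is the hypergeometric function ${}_2F_1(-\beta,-\beta-1;2;z)$. Gauss's formula states that ${}_2F_1(a,b;c;1)=\Gamma(c)\Gamma(c-a-b)/(\Gamma(c-a)\Gamma(c-b))$ for $c>0$ and $c>a+b$. It gives
\[
\sum_jf_j=\frac{\Gamma(2\beta+3)}{\Gamma(\beta+2)\Gamma(\beta+3)}=\kappa\,\Gamma(\beta+1).
\]
The coefficient of $z^i$ in $(1-z)^{-\beta-1}$ is $\max(i,0)^\beta/\Gamma(\beta+1)+O(1)$, uniformly in $i\in\mathbb Z$. Also $|\max(n-j,0)^\beta-n^\beta|\le j^\beta$. Consequently,
\[
a_n=\sum_{j\ge0}f_j\Bigl(\frac{n^\beta}{\Gamma(\beta+1)}+O(1+j^\beta)\Bigr)=\kappa n^\beta+O(1),
\]
which is \eqref{eq:uniform}. \qed

\end{document}
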